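\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ca}{\mathcal C}
\newcommand{\Ra}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\title{Unitary operators with a hypercyclic rank one perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A16, 47A55, 30E20}
\keywords{Hypercyclic and mixing operators, rank one perturbations of unitary operators, Cauchy transforms}

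\begin{document}

\begin{abstract}
Among the unitary operators whose spectrum has at most finitely many isolated points, we characterize those which have a hypercyclic rank one perturbation. The perturbed operator can then be made mixing and frequently hypercyclic. When the spectrum is the whole circle, the condition is that the operator be cyclic and singular.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the dynamics of rank one perturbations of unitary operators on a complex separable infinite dimensional Hilbert space $\mathcal H$. A bounded operator $T$ is \emph{hypercyclic} if it has a dense orbit. We shall meet three stronger properties. The operator is \emph{mixing} if, for any non-empty open sets $V$ and $W$, $T^n(V)$ meets $W$ for all large $n$. It is \emph{frequently hypercyclic} if some orbit visits each non-empty open set along a set of times of positive lower density. It is \emph{chaotic} if it is hypercyclic and its periodic points are dense. A general reference is \cite{BM}.

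Answering a question of Salas, Shkarin \cite{Sh} found a hypercyclic perturbation of rank at most two of a unitary operator. He asked whether rank one is possible, and whether a finite rank perturbation of a hyponormal operator can be mixing. Grivaux \cite{G1} settled the first question with a specially constructed diagonal unitary operator. Baranov and Lishanskii \cite{BL} gave a second proof, using a functional model. Baranov, Kapustin and Lishanskii \cite{BKL} then showed that every perfect Carleson subset of the unit circle $\T$ is the spectrum, and the point spectrum, of such a perturbation. In all these works the unitary operator is an output of the construction. The following question is Problem 1 of \cite{BL}, and is raised again in \cite{BKL}.

\begin{question}\label{q}
Which unitary operators have a hypercyclic rank one perturbation?
\end{question}

Problems 2 and 3 of \cite{BL} ask for examples whose spectrum is $\T$, and for examples whose spectral measure is absolutely continuous or singular continuous.

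We answer Question \ref{q} when the spectrum has at most finitely many isolated points. Let $\mu$ be a finite positive measure on $\T$ with support $E$, and put
\[
H_\mu(z)=\int\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta).
\]
On each component of $\T\setminus E$ the function $iH_\mu$ is real and strictly increasing, so it vanishes at most once. Let $Z_\mu$ be the set of these zeros, and define
\[
S_\mu(\zeta)=\sum_{\lambda\in Z_\mu}\frac{\dist(\lambda,E)^2}{|\zeta-\lambda|^2},\qquad \zeta\in E.
\]
A unitary operator $U$ with scalar spectral measure $\mu$ is \emph{cyclic} if it is unitarily equivalent to multiplication by $\zeta$ on $L^2(\mu)$, and \emph{singular} if $\mu$ is singular with respect to Lebesgue measure.

\begin{theorem}\label{main}
Let $U$ be a unitary operator on $\mathcal H$ whose spectrum has at most finitely many isolated points, and let $\mu$ be any scalar spectral measure of $U$. The following assertions are equivalent:
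\begin{itemize}
\item[(a)] $U+R$ is hypercyclic for some rank one operator $R$;
\item[(b)] $U+R$ is mixing and frequently hypercyclic for some rank one operator $R$;
\item[(c)] $U$ is cyclic and singular, and $\mu(\{\zeta\in I\,;\ S_\mu(\zeta)<\infty\})>0$ for every open arc $I$ which meets $\sigma(U)$.
\end{itemize}
The implication from {\rm(a)} to {\rm(c)} holds for every unitary operator. If {\rm(c)} holds and $\sigma(U)$ is perfect, then $\|R\|$ can be made arbitrarily small in {\rm(b)}. If moreover the roots of unity in $\sigma(U)$ which are not eigenvalues of $U$ are dense in $\sigma(U)$, then $U+R$ can also be made chaotic.
\end{theorem}

The condition on $S_\mu$ is automatic in many cases, but not always.

\begin{corollary}\label{cor1}
\begin{itemize}
\item[(i)] If $\sigma(U)=\T$, or more generally if $\sigma(U)$ is the closure of its interior in $\T$, then {\rm(a)} and {\rm(b)} hold if and only if $U$ is cyclic and singular.
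\item[(ii)] If $U$ is diagonal with perfect spectrum, then {\rm(a)} and {\rm(b)} hold if and only if its eigenvalues are simple.
\item[(iii)] Multiplication by $e^{it}$ on $L^2$ of the middle-thirds Cantor measure has no hypercyclic rank one perturbation.
\end{itemize}
\end{corollary}

This solves Problems 2 and 3 of \cite{BL}: the spectrum can be $\T$, the spectral measure can be singular continuous, and it can never have an absolutely continuous part. It also answers Shkarin's question on mixing. The method further shows which spectra occur.

\begin{corollary}\label{cor2}
The spectra of the hypercyclic rank one perturbations of unitary operators are exactly the non-empty compact subsets of $\T$. Each of them is the spectrum of a mixing rank one perturbation of a diagonal unitary operator.
\end{corollary}

We do not obtain a characterization when there are infinitely many isolated eigenvalues. Condition (c) is then necessary but not sufficient, as an example in Section \ref{sec5} shows.

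From \cite{G1} we keep the idea of creating eigenvalues one after another, each by means of a small amount of spectral mass placed next to it. As observed in \cite{Sh}, a key point is to make the eigenvectors span the range of the perturbation. Since $\mu$ is now prescribed and may have no atoms, point masses are replaced by measures which we call blocks. They are built by modifying Krein spectral shift functions, a technique used for self-adjoint perturbations by Poltoratski \cite{P}; condition (c) enters through an entropy estimate. Section \ref{sec2} reduces the implication from (c) to (b) to an inductive construction, which is carried out in Section \ref{sec3}. Section \ref{sec4} proves that (a) implies (c), and Section \ref{sec5} contains the proofs of the corollaries.

\section{Main ingredients of the proof of Theorem \ref{main}}\label{sec2}

\subsection{Two criteria from linear dynamics}
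The first criterion is due to Grivaux \cite{G2}. The second is \cite[Theorem 1.18]{Sh2}; see also \cite[Chapter 2]{BM}.

\begin{theorem}\label{fhc}
Let $T$ be a bounded operator on $\mathcal H$, and let $(u_i)$ be a sequence of eigenvectors of $T$ with distinct unimodular eigenvalues. If the $u_i$ span a dense subspace, and each $u_i$ is in the closure of $\{u_j\,;\ j\ne i\}$, then $T$ is frequently hypercyclic.
\end{theorem}

\begin{theorem}\label{mix}
If the spaces $\ker(T-\lambda)^k\cap\operatorname{ran}(T-\lambda)^k$, $\lambda\in\T$, $k\ge1$, span a dense subspace, then $T$ is mixing.
\end{theorem}

\subsection{Passing to the real line}
For a complex measure $\nu$ we write $\|\nu\|$ for its total variation and $\Ca\nu(z)=\int (t-z)^{-1}d\nu(t)$ for its Cauchy transform. If $\nu_1$ and $\nu_2$ have disjoint compact supports, partial fractions give
\begin{equation}\label{prod}
(1+\Ca\nu_1)(1+\Ca\nu_2)=1+\Ca\big((1+\Ca\nu_2)\nu_1+(1+\Ca\nu_1)\nu_2\big).
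\end{equation}

In the rest of this section and in Section \ref{sec3} we assume (c). We also assume that $\sigma(U)$ is perfect, until Subsection \ref{isol}. Choose $\omega\in\T$ which is not an atom of $\mu$, and put $h(t)=\omega(t-i)/(t+i)$. We pull $\mu$ back to $\R$ by $h$, and keep the letters $\mu$ and $E$ for the new measure and its support. A \emph{gap} is a component of $\R\setminus E$. The function $iH_\mu\circ h$ becomes
\[
\Phi(z)=\int\frac{1+tz}{t-z}\,d\mu(t).
\]
Since $h$ is locally bi-Lipschitz, (c) implies that for every bounded open interval $I$ meeting $E$, the series
\begin{equation}\label{series}
\sum_{\lambda\in I\setminus E,\ \Phi(\lambda)=0}\frac{\dist(\lambda,E)^2}{(t-\lambda)^2}
\end{equation}
converges on a subset of $I$ of positive $\mu$-measure.

\subsection{Strategy of the proof}\label{strategy}
Fix any countable dense subset $D$ of $E$ with $\mu(D)=0$. The points of $h(D)$ will be eigenvalues of $U+R$, each with an infinite Jordan chain. Put $u_{\lambda,k}(t)=(t-\lambda)^{-k}$ for $\lambda\in D$ and $k\ge0$, and let $\Ra$ be the span of these functions. It is the algebra of rational functions which are bounded at infinity and have their poles in $D$. Let $(\lambda_n,k_n)_{n\ge1}$ list each element of $D\times\{1,2,\dots\}$ infinitely often. The inductive construction gives the following.

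\begin{proposition}\label{constr}
For every $\eps>0$ there are a complex measure $\nu\ll\mu$ with $\|\nu\|\le\eps$, functions $P_n\in\Ra$ with $P_n(\infty)=1$, and points $\lambda_n'\in D\setminus\{\lambda_n\}$, such that:
\begin{itemize}
\item[(1)] $\Ra\subset L^1(|\nu|)$, and for $\lambda\in D$ we have $\int u_{\lambda,1}\,d\nu=-1$ and $\int u_{\lambda,k}\,d\nu=0$ for $k\ge2$;
\item[(2)] if $\psi_n=u_{\lambda_n,k_n-1}(u_{\lambda_n',1}-u_{\lambda_n,1})$, then $\sum_n(|P_n|+|\psi_n|)$ is finite $\mu$-a.e.\ and belongs to $L^1(|\nu|)$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof that {\rm(c)} implies {\rm(b)}, modulo the inductive construction]
Take $\eps<1/3$. For small enough positive numbers $\delta$ and $\delta_{\lambda,k}$, the function
\[
M=1+\delta\sum_n(|P_n|+|\psi_n|)+\sum_{\lambda\in D,\,k\ge1}\delta_{\lambda,k}|u_{\lambda,k}|
\]
is finite $\mu$-a.e.\ (by the Borel--Cantelli lemma), and $\int M\,d|\nu|\le2\|\nu\|$. Put $m=M|\nu|+\eps\mu/\|\mu\|$ and $\mu'=M^{-2}m$. The measure $\mu'$ is equivalent to $\mu$, so we may realize $U$ as $h(A)$, where $A$ is multiplication by $t$ on $L^2(\mu')$. As $M\in L^2(\mu')$, we have $\Ra\subset L^2(\mu')$, and $P_n\to0$ and $\psi_n\to0$ in $L^2(\mu')$. Moreover
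\[
\Big|\int f\,d\nu\Big|\le\int|f|M^{-1}dm\le\|m\|^{1/2}\|f\|_{L^2(\mu')},\qquad \|1\|_{L^2(\mu')}\le\|m\|^{1/2}.
\]
So the formula $A'f=Af+\int f\,d\nu$ defines a rank one perturbation of $A$ with $\|A'-A\|\le\|m\|\le 3\eps$. Hence $A'+i$ is invertible. Put $T=h(A')=\omega(1-2i(A'+i)^{-1})$. Then
\begin{equation}\label{TU}
T-U=2i\omega\,(A'+i)^{-1}(A'-A)(A+i)^{-1}
\end{equation}
has rank one and norm at most $6\eps/(1-3\eps)$.

By (1), $(A'-\lambda)u_{\lambda,1}=0$ and $(A'-\lambda)u_{\lambda,k}=u_{\lambda,k-1}$ for $k\ge2$. Since $h'(\lambda)\ne0$, the operator $T$ acts on the span of $u_{\lambda,1},\dots,u_{\lambda,2k}$ as a single Jordan block with eigenvalue $h(\lambda)$. Thus $u_{\lambda,k}$ lies in the kernel and in the range of $(T-h(\lambda))^k$.

Let $N$ be the closed span of the $u_{\lambda,k}$, $k\ge1$. It is invariant under $(A'+i)^{-1}$ and $T$, and it contains $1=\lim(1-P_n)$. By \eqref{TU} it contains the range of $T-U$, so it is invariant under $U$. Polynomials are dense in $L^2$ of a singular measure on $\T$, and therefore $N=L^2(\mu')$. By Theorem \ref{mix}, $T$ is mixing.

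Given $\lambda\in D$ and $k\ge1$, the convergence $\psi_n\to0$ shows that $u_{\lambda,k}$ is a limit of functions $u_{\lambda,k-1}u_{\lambda',1}$ with $\lambda'\in D\setminus\{\lambda\}$. For $k=1$ this is the last hypothesis of Theorem \ref{fhc}. For $k\ge2$, such a function is a linear combination of $u_{\lambda',1},u_{\lambda,1},\dots,u_{\lambda,k-1}$. By induction on $k$, the eigenvectors $u_{\lambda,1}$ therefore span a dense subspace of $N$. So $T$ is frequently hypercyclic. Under the last hypothesis of Theorem \ref{main}, we can choose $D$ so that $h(D)$ consists of roots of unity, and then $T$ is chaotic.
\end{proof}

\section{The induction step}\label{sec3}

\subsection{Spectral shift functions}
We recall some classical facts; see for instance \cite{P}. Let $\rho$ be a compactly supported singular probability measure on $\R$, and let $F=\Ca\rho$. The function $\xi(t)=\pi^{-1}\arg F(t+i0)$ takes the values $0$ and $1$ a.e. It equals $0$ to the left of $\supp\rho$ and $1$ to the right, and
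\[
F(z)=-\frac1z\exp\int\frac{\xi(t)-\mathbf 1_{(0,\infty)}(t)}{t-z}\,dt .
\]
Conversely, every measurable $\xi:\R\to\{0,1\}$ equal to $0$ near $-\infty$ and to $1$ near $+\infty$ comes from such a measure. Moreover
\[
-1/F(z)=z-c+\Ca\tau(z),\qquad c=\int t\,d\rho,\qquad \|\tau\|=\int(t-c)^2d\rho,
\]
where $\tau$ is a positive measure on the convex hull of $\supp\rho$, and $\tau\perp\rho$. Indices and accents on $\xi$ are carried over to $\rho$ and $\tau$. The following properties are consequences of the exponential formula.
\begin{itemize}
\item[(S1)] If $\xi_n-\xi\to0$ in $L^1$, with supports in a fixed bounded set, then $\rho_n\to\rho$ and $\tau_n\to\tau$ weakly.
\item[(S2)] If $\tilde\xi=\xi$ on an open set $V$, then $\tilde\rho=g\rho$ and $\tilde\tau=\tau/g$ on $V$, where $g(x)=\exp\int(\tilde\xi-\xi)(t)(t-x)^{-1}dt$.
\item[(S3)] On an open interval where $\xi$ is a step function, $\rho$ consists of atoms at the upward jumps, and $\tau$ of atoms at the downward jumps. On an interval disjoint from $\supp\rho$, $\xi$ is a step function with at most one jump.
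\end{itemize}
We call $\xi$ \emph{adapted} if it is constant on each gap. We write $\rho^a$ for the part of $\rho$ which is absolutely continuous with respect to $\mu$.

\subsection{Construction of the blocks}
\begin{definition}
A \emph{block} is a probability measure $\rho$ whose support $K$ is compact and disjoint from $D$, such that $\rho$ is equivalent to $\mu|_K$ and $\tau$ is carried by $D$.
\end{definition}

The Cauchy transform of a block has all its zeros off $K$ in $D$. The next lemma is the only place where we use \eqref{series}.

\begin{lemma}\label{approx}
There is an absolute constant $c_0>0$ such that, for every open interval $I$ meeting $E$, some adapted $\tilde\xi$ satisfies $\supp\tilde\rho\subset I$ and $\|\tilde\rho^a\|\ge c_0$.
\end{lemma}

\begin{proof}
Here $C_1,C_2,\dots$ are absolute constants. We may assume that $I$ is bounded. Put $\mu_1=(1+t^2)\mu$. By Egorov's theorem, \eqref{series} converges uniformly on a compact set $K\subset I\cap E$ with $\mu_1(K)>0$. Choose an open set $O$ with $K\subset O\subset I$ and $\mu_1(O)\le2\mu_1(K)$. The function $\Phi-\Ca(\mu_1|_O)$ is holomorphic near $K$.

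\emph{Choice of a scale.} For large $s$, consider the maximal dyadic intervals $J$ with $\mu_1(K\cap J)>s|J|$. They cover $\mu$-almost all of $K$, because $\mu$ is singular. They satisfy $\mu_1(K\cap J)\le2s|J|$, so their total length is at least $\mu_1(K)/(2s)$. Let $z_J$ be the midpoint of $J$ plus $i|J|$. The nontangential maximal function of $\Ca(\mu_1|_O)$ exceeds $r$ on a set of Lebesgue measure at most $C_1\mu_1(O)/r$. Hence $|\Ca(\mu_1|_O)(z_J)|\le5C_1s$ for one of these intervals, which we fix. If $s$ is large, then $J$ is short, $E\not\subset\overline J$,
\begin{equation}\label{tail}
\sum_{\lambda\in J\setminus E,\ \Phi(\lambda)=0}\frac{\dist(\lambda,E)^2}{(t-\lambda)^2}\le\frac14\qquad(t\in K),
\end{equation}
and $|\Phi(z_J)|\le C_2\,\mu_1(K\cap J)/|J|$. Put
\[
\rho=\frac{\mu_1|_{K\cap J}}{\mu_1(K\cap J)},\qquad F=\Ca\rho,\qquad\Psi=\frac{\Phi}{\mu_1(K\cap J)}.
\]

\emph{Comparison of the signs of $F$ and $\Psi$.} Both $F$ and $G=\Psi-F$ have positive imaginary part in the upper half-plane. The same is then true of
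\[
\Lambda=\int_0^1\frac{du}{1/G+u/F}=F\,(\log\Psi-\log F).
\]
We have $|F(z_J)|\le1/|J|$, $\im\Psi(z_J)\ge\im F(z_J)\ge4/(5|J|)$ and $|\Psi(z_J)|\le C_2/|J|$. So $|\Lambda(z_J)|\le C_3/|J|$. On the set $Y=\{x\in J\setminus E\,;\ F(x)\Psi(x)<0\}$ the boundary value of $\im\Lambda$ is $\pi|F|$. Since $\im\Lambda$ dominates the Poisson integral of its boundary values,
\begin{equation}\label{sign}
\int_Y|F(x)|\,dx\le C_4 .
\end{equation}

\emph{The cost of moving the zeros.} Let $y_j$ be the zeros of $F$ outside $E$. They lie in distinct gaps $I_j\subset J$, on which $F$ and $\Psi$ are increasing. We choose an endpoint $e_j$ of $I_j$ as follows. If $\Psi$ has no zero in $I_j$, one of the two components of $I_j\setminus\{y_j\}$ is contained in $Y$, and $e_j$ is its endpoint in $E$. Then $0\le\int_{y_j}^{e_j}F\le\int_{Y\cap I_j}|F|$.

If $\Psi(\lambda)=0$ with $\lambda\in I_j$, let $e_j$ be an endpoint nearest to $\lambda$. By symmetry, assume that $e_j=\lambda+d$ with $d>0$. By \eqref{tail}, $\dist(\lambda,K)\ge2d$, so $F'\le4F'(\lambda)$ on $[\lambda-d,\lambda+d]$. If $y_j\ge\lambda-d$, this gives $\int_{y_j}^{e_j}F\le8d^2F'(\lambda)$. Otherwise $(y_j,\lambda)\subset Y$, and $\int_\lambda^{\lambda+d}F\le\int_{\lambda-d}^\lambda F+4d^2F'(\lambda)$. In both cases
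\[
0\le\int_{y_j}^{e_j}F\le2\int_{Y\cap I_j}|F|+8\int\frac{d^2}{(t-\lambda)^2}\,d\rho(t).
\]
Summing, and using \eqref{tail} and \eqref{sign}, we get $\sum_j\int_{y_j}^{e_j}F\le C_5:=2C_4+2$.

\emph{Conclusion.} Put $p_n(z)=\prod_{j\le n}(z-e_j)/(z-y_j)$ and $\rho_n=p_n\rho$. We have $p_n\ge0$ on $E$, and $p_nF=\Ca\rho_n$ because $F(y_j)=0$. Thus $\rho_n$ is a probability measure. Its function $\xi_n$ is constant on each of $I_1,\dots,I_n$ and agrees with $\xi$ elsewhere. So $\xi_n$ tends to an adapted function $\tilde\xi$, and $\rho_n\to\tilde\rho$ weakly, with $\supp\tilde\rho\subset K$. By Fubini's theorem,
\[
\int\log p_n\,d\rho=-\sum_{j\le n}\int_{y_j}^{e_j}F\ge-C_5 .
\]
Apply Jensen's inequality to $\int\varphi p_n\,d\rho$ and pass to the limit. For every positive continuous $\varphi$ we obtain
\[
\int\varphi\,d\tilde\rho\ge e^{-C_5}\exp\int\log\varphi\,d\rho .
\]
By approximation in $L^1(\rho+\tilde\rho)$, this extends to Borel functions with values in $[\eps,1]$. Take $\varphi=\eps$ on a $\mu$-null set carrying $\tilde\rho-\tilde\rho^a$, and $\varphi=1$ elsewhere. Letting $\eps\to0$ gives $\|\tilde\rho^a\|\ge e^{-C_5}$.
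\end{proof}

\begin{proposition}\label{blocks}
Every open interval meeting $E$ contains the support of a block.
\end{proposition}

\begin{proof}
We repeatedly turn the unwanted part of $\rho$ into atoms, and replace each atom by a measure given by Lemma \ref{approx}. Call $(\xi,W,Q)$ \emph{admissible} if:
\begin{itemize}
\item $\xi$ is adapted, $W$ is a bounded open set containing $\supp\rho$, and $\tau|_{\R\setminus W}$ is carried by $D$;
\item $Q\subset\supp\rho\setminus D$ is compact, $\rho|_Q$ is equivalent to $\mu|_Q$, and $\tau(Q)=0$.
\end{itemize}
We claim that, given such a triple, $\eps>0$ and a finite set $D_0\subset D$, there is an admissible triple $(\xi^*,W^*,Q^*)$ such that:
\begin{itemize}
\item[(i)] $Q\subset Q^*$, $\overline{W^*}\subset W\setminus D_0$, $\mu(\overline{W^*}\setminus Q^*)<\eps$ and $\tau^*(\overline{W^*})<\eps$;
\item[(ii)] $\xi^*=\xi$ outside $W$, and $\|\xi^*-\xi\|_{L^1}<\eps$;
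\item[(iii)] $\rho(Q^*)>\|\rho^a\|-\eps$, and $\rho^*\ge(1-\eps)\rho$ on $Q^*$;
\item[(iv)] $1-\|\rho^{*a}\|\le(1-c_0)(1-\|\rho^a\|)+4\eps$.
\end{itemize}

Since $\tau\perp\rho$ and $\mu(D)=0$, there is $Q^*\supset Q$ such that $(\xi,W,Q^*)$ is admissible and $\rho(Q^*)>\|\rho^a\|-\eps$. Choose a finite union of open intervals $V\supset Q^*$ with $\overline V\subset W\setminus D_0$ and $(\mu+\rho+\tau)(\overline V\setminus Q^*)<\eps$. Cover $\supp\rho\setminus V$ by finitely many disjoint compact intervals contained in $W\setminus Q^*$, with endpoints in $E$. On each of them replace $\xi$ by a $\{0,1\}$-valued step function with jumps in $E$, very close to $\xi$ in $L^1$. This is possible because $\xi$ is constant on the gaps. By (S3), the new function $\xi'$ has only finitely many jumps outside $\overline V$.

As $E$ is perfect, we may move slightly, within $E$, the jumps which lie in $W\setminus\overline V$. We put the downward jumps in $D$, and the upward jumps $s_1,\dots,s_p$ at points which are neither in $D$ nor atoms of $\mu$. The function $\xi'$ remains adapted. Outside $\overline V$, the measure $\rho'$ is carried by the $s_i$, and $\tau'$ by $D$. If $\xi'$ is close enough to $\xi$, then (S1) gives $\tau'(\overline V)<\eps$ and $\rho'(\overline V)<\|\rho^a\|+\eps$. In particular
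\[
\sum_i\rho'(\{s_i\})>1-\|\rho^a\|-\eps .
\]
A small enough neighbourhood $W^*$ of $\overline V\cup\{s_1,\dots,s_p\}$ satisfies (i), with $\tau'$ in place of $\tau^*$.

For small $\delta>0$, Lemma \ref{approx} gives an adapted function $\tilde\xi_i$ with $\supp\tilde\rho_i\subset(s_i-\delta,s_i+\delta)$ and $\|\tilde\rho_i^a\|\ge c_0$. Let $\xi^*$ be equal to $\tilde\xi_i$ on this interval, for each $i$, and to $\xi'$ elsewhere. Then $(\xi^*,W^*,Q^*)$ is admissible, by (S2) and (S3). As $\delta\to0$ we have $\xi^*-\xi'\to0$ in $L^1$, and all the changes were made at a fixed positive distance from $Q^*$. So (i)--(iii) follow from (S1) and (S2). Near $s_i$, (S2) gives $\rho^*=g_i\tilde\rho_i$, and $g_i$ tends uniformly on $\supp\tilde\rho_i$ to
\[
\lim_{z\to s_i}(s_i-z)\,\Ca\rho'(z)=\rho'(\{s_i\}).
\]
For small $\delta$ we thus have $\|\rho^{*a}\|\ge\|\rho^a\|-2\eps+c_0(1-\|\rho^a\|-\eps)-\eps$, and (iv) follows. This proves the claim.

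Start from the function given by Lemma \ref{approx}, with $W_0$ a bounded subinterval of the given interval containing the support of its measure, and $Q_0=\emptyset$. Apply the claim repeatedly. At step $n$, let $D_0$ consist of the first $n$ points of $D$. Take $\eps\le2^{-n}$ so small that $\tau_n(\overline{W_k})<2^{-k}$ for $1\le k\le n$, which is possible by (S1). By (ii), $\xi_n$ converges to a function $\xi$ which agrees with $\xi_n$ outside $W_n$. So the support $K$ of $\rho$ is contained in $\bigcap\overline{W_n}$, and is disjoint from $D$. Outside each $\overline{W_n}$ the measure $\tau$ is carried by $D$, and $\tau(W_n)\le2^{-n}$ by weak convergence. Hence $\tau$ is carried by $D$.

By (iv) and (iii), $\rho_n(Q_n)\to1$ and
\[
\rho\ge\prod_{k>n}(1-2^{-k})\;\rho_n|_{Q_n}.
\]
Therefore $\rho\ll\mu$, and $\mu|_{Q_n}\ll\rho$ for every $n$. Finally $\mu(K\setminus\bigcup Q_n)=0$ by (i). So $\rho$ is a block.
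\end{proof}

\subsection{Rational functions which are small in measure}
The blocks used in the construction need not exhaust $\mu$. The following lemma takes care of the rest of the measure.

\begin{lemma}\label{small}
Let $L\subset E$ be compact, let $O\supset L$ be open, and let $0<\eta<1$. There is a function $P=1+\Ca\sigma$, where $\sigma$ is finitely supported in $D\cap O$ and $\|\sigma\|<\eta$, such that $\mu(\{t\in L\,;\ |P(t)|\ge\eta\})<\eta$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $m$ be a continuous probability measure on a compact set $L$ of Lebesgue measure zero. We find $\sigma$, finitely supported in $L$, with $\|\sigma\|<\eta$ and $m(\{|1+\Ca\sigma|<\eta\})>1/5$.

To a finite family $\Pi$ of disjoint pairs $\{x_j,y_j\}\subset L$, associate the random function
\[
1+\Ca\sigma_\Pi=\prod_j\Big(\frac{z-x_j}{z-y_j}\Big)^{\pm1},
\]
with independent fair signs. Computing residues, we find that the expectation of $\|\sigma_\Pi\|$ is
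\[
N(\Pi)=\frac12\sum_j|x_j-y_j|\sum_{t\in\{x_j,y_j\}}\prod_{i\ne j}\theta_i(t),
\]
where
\[
1\le\theta_i(t)=\frac12\Big(\frac{|t-x_i|}{|t-y_i|}+\frac{|t-y_i|}{|t-x_i|}\Big)\le1+\frac{|x_i-y_i|^2}{2|t-x_i||t-y_i|}.
\]
Let $G(\Pi)$ be the open set of those $t$ such that, for some $j$, one of $|t-x_j|$, $|t-y_j|$ is less than $\eta$ times the other. It contains the points of $\Pi$. At any other point of $G(\Pi)$ we have $|1+\Ca\sigma_\Pi|<\eta$ with probability at least $1/4$. Indeed, the $j$-th factor has modulus less than $\eta$ with probability $1/2$, and independently the product of the others has modulus at most $1$ with probability at least $1/2$.

Fix an integer $q>2+2/\eta$. Among any $q$ distinct real numbers there are three, $t,x,y$, with $|t-x|<\eta|t-y|$: take for $t,x$ the closest pair, and for $y$ the point farthest from $t$. So three independent points with a common continuous law satisfy this inequality with probability at least $q^{-3}$.

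Now let $L'=L\setminus G(\Pi)$, and cut $\R$ into intervals of length $\ell$. Keep every second interval, choosing the parity so as to keep at least half of $m(L')$. In each kept interval $J$ with $m(L'\cap J)>0$, Fubini's theorem gives a pair $\{x,y\}\subset L'\cap J$ such that $|t-x|<\eta|t-y|$ on a proportion at least $q^{-3}$ of $m|_{L'\cap J}$. Adding these pairs to $\Pi$ gives a family $\Pi'$ with
\[
m(L\setminus G(\Pi'))\le(1-q^{-3}/2)\,m(L\setminus G(\Pi)).
\]
Moreover $N(\Pi')\to N(\Pi)$ as $\ell\to0$. Indeed, $L'$ is at a positive distance from the old points. So at an old point the product of the new $\theta_i$ is $1+O(\ell)$, and at a new point the old $\theta_i$ are bounded. At a new point the product of the other new $\theta_i$ is at most $\prod_{k\ge1}(1+k^{-2})^2$. Finally, the sum of the new lengths $|x-y|$ tends to $0$, since $L$ is a compact null set.

Starting from the empty family, we reach in finitely many steps a family with $m(G(\Pi))>9/10$ and $N(\Pi)<\eta/100$. The expectation of $m(\{|1+\Ca\sigma_\Pi|<\eta\})$ exceeds $9/40$, and $\|\sigma_\Pi\|\ge\eta$ has probability less than $1/100$. Some choice of signs therefore works.

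\emph{Step 2.} If $L\subset E$ is compact and Lebesgue-null, and $\mu(L)>0$, there is a function $P$ of the form required in the lemma with $\mu(L\cap\{|P|<\eta\})>\mu(L)/10$. If the continuous part of $\mu|_L$ has at least half of the mass, apply Step 1 and move the atoms of $\sigma$ slightly into $D\cap O$. Otherwise choose atoms $t_1,\dots,t_p\in L$ of total mass greater than $\mu(L)/10$, and take $P=\prod(z-t_j)/(z-d_j)$ with $d_j\in D$ close to $t_j$.

\emph{Step 3.} In the general case, let $\gamma$ be the supremum of $\mu(L\cap\{|P|<\eta\})$ over all $P$ of the required form. Suppose that $\gamma<\mu(L)$, and take a nearly optimal $P$. Choose compact sets $G\subset L\cap\{|P|<\eta\}$ and $L'\subset L\setminus(D\cup\{|P|<\eta\})$ which nearly exhaust these sets in $\mu$-measure, with $L'$ Lebesgue-null. Let $O'\subset O$ be a neighbourhood of $L'$ whose closure avoids $G$ and the poles of $P$. Step 2, applied to $L'$, $O'$ and a small $\eta'$, gives a function $P_1$. As $\eta'\to0$, $P_1$ tends to $1$ uniformly on $G$ and at the poles of $P$, while $P$ is bounded on $O'$. By \eqref{prod}, $PP_1$ is then of the required form, and $|PP_1|<\eta$ on $G$ and on a tenth of $L'$. This gives $\gamma\ge\gamma+(\mu(L)-\gamma)/10$, a contradiction.
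\end{proof}

\subsection{Proof of Proposition \ref{constr}}\label{induction}
If $\rho$ is a block and $\lambda\in D$, put
\[
B(z)=(\lambda-z)\,\Ca\rho(z)=1+\Ca\big((\lambda-t)\rho\big)(z).
\]
Call $\Delta$ \emph{elementary} if it is a finite, possibly empty, product of such factors whose blocks have disjoint supports. Let $K_\Delta$ be the union of these supports. The zeros of the factors are in $D$, which is disjoint from $K_\Delta$. So by \eqref{prod}, $\Delta=1+\Ca\nu_\Delta$ with $|\nu_\Delta|$ equivalent to $\mu|_{K_\Delta}$. Let $\Ra_\Delta$ be the set of $\varphi\in\Ra$ such that $\varphi\Delta$ has no pole in $D$. Partial fractions give
\begin{equation}\label{pf}
\varphi\Delta=\varphi(\infty)+\Ca(\varphi\nu_\Delta),\qquad\varphi\in\Ra_\Delta .
\end{equation}

To \emph{add a zero at $\lambda\in D$} is to replace $\Delta$ by $\Delta B$, where $\rho$ is a block supported in $(\lambda-\delta,\lambda+\delta)$ and $\delta<\dist(\lambda,K_\Delta)$. Such blocks exist by Proposition \ref{blocks}. As $\delta\to0$, $B$ tends to $1$ locally uniformly off $\lambda$. We have $\nu_{\Delta B}=B\nu_\Delta+(\lambda-t)\Delta\rho$. Hence, if $\varphi\in\Ra$ and $\varphi\Delta$ has at most a simple pole at $\lambda$, then
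\begin{equation}\label{add}
\|\varphi(\nu_{\Delta B}-\nu_\Delta)\|\longrightarrow|\Res_\lambda(\varphi\Delta)|\qquad\text{as }\delta\to0 .
\end{equation}
In particular, we can add zeros while changing $\varphi\nu_\Delta$ as little as we like, for finitely many given $\varphi\in\Ra_\Delta$.

\begin{lemma}\label{P0}
If $\Delta$ is elementary, there are functions $P\in\Ra_\Delta$ with $P(\infty)=1$ and $\|P\nu_\Delta\|$ arbitrarily small.
\end{lemma}

\begin{proof}
Consider one factor $B=(\lambda-z)F$, where $F=\Ca\rho$. Write $\tau=\sum w_j\delta_{y_j}$ and $r_n(z)=z-c+\sum_{j\le n}w_j/(y_j-z)$. We have $F(y_j)=0$ and $F'(y_j)=1/w_j$. So in $L^2(\rho)$ the functions $1/(y_j-t)$ are orthogonal, have squared norms $1/w_j$, and have scalar product $-1$ with $t-c$. Therefore
\[
\|r_n\|_{L^2(\rho)}^2=\|\tau\|-\sum_{j\le n}w_j\longrightarrow0 .
\]
The function $\varphi_n=r_n/(z-\lambda)$ belongs to $\Ra$, equals $1$ at infinity, and satisfies $\varphi_nB=-r_nF=1-\Ca(r_n\rho)$. Let $P$ be the product of the functions $\varphi_n$ associated with the different factors of $\Delta$. By \eqref{prod} and \eqref{pf}, $P\in\Ra_\Delta$ and $\|P\nu_\Delta\|\to0$ as $n\to\infty$.
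\end{proof}

We may assume that $\eps<1$. Put $\eps_n=2^{-n}\eps$ and $\Delta_0=1$. At Step $n$ we construct an elementary function $\Delta_n$ by adding zeros to $\Delta_{n-1}$, together with $\lambda_n'$ and $P_n$. Write $\nu_n=\nu_{\Delta_n}$, and let $\mathcal F_n$ consist of $1$ and the functions $u_{\lambda_j,k_j}$, $\psi_j$, $P_j$ for $j\le n$. We require that:
\begin{itemize}
\item[(A)] $\mathcal F_n\subset\Ra_{\Delta_n}$;
\item[(B)] $\|\varphi(\nu_n-\nu_{n-1})\|<\eps_n$ for all $\varphi\in\mathcal F_{n-1}$;
\item[(C)] for $\varphi=\psi_n$ and $\varphi=P_n$, $\|\varphi\nu_n\|<\eps_n$ and $\mu(\{|\varphi|>\eps_n\})<\eps_n$.
\end{itemize}
Step $n$ adds finitely many zeros. By \eqref{add}, we ensure (B) by taking each $\delta$ small enough. In the following description $\Delta$ denotes the current function.

$\bullet$ First add $k_n$ zeros at $\lambda_n$. Then $u_{\lambda_n,k_n}\in\Ra_\Delta$.

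$\bullet$ Next let $\lambda_n'\in D\setminus\{\lambda_n\}$ tend to $\lambda_n$. The function
\[
\psi_n(t)=\frac{\lambda_n'-\lambda_n}{(t-\lambda_n)^{k_n}(t-\lambda_n')}
\]
tends to $0$ uniformly on $K_\Delta$ and in $\mu$-measure. The only possible pole of $\psi_n\Delta$ in $D$ is a simple pole at $\lambda_n'$. Its residue tends to $0$, since $\Delta$ vanishes to order $k_n$ at $\lambda_n$. Fix $\lambda_n'$ close enough to $\lambda_n$, and add a zero there. By \eqref{add}, $\psi_n$ satisfies (A) and (C), and the later additions can be made so as to preserve this.

$\bullet$ Finally we construct $P_n$. Since $\mu|_{K_\Delta}\ll|\nu_\Delta|$, Lemma \ref{P0} gives $P\in\Ra_\Delta$ with $P(\infty)=1$, $\|P\nu_\Delta\|<\eps_n/4$ and $\mu(K_\Delta\cap\{|P|>\eps_n/2\})<\eps_n/3$. Choose a compact set $L\subset E\setminus(K_\Delta\cup D)$ with $\mu(E\setminus(K_\Delta\cup L))<\eps_n/3$. Choose a bounded neighbourhood $O$ of $L$ whose closure avoids $K_\Delta$ and the poles of $P$. Let $\tilde P$ be given by Lemma \ref{small} for $L$, $O$ and a small $\eta$, and put $P_n=P\tilde P$.

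If $\eta$ is small, then $|\tilde P|\le2$ on $K_\Delta$, so $\|P_n\nu_\Delta\|<\eps_n/2$. As $P$ is bounded on $L$, we also have $\mu(\{|P_n|>\eps_n\})<\eps_n$. The poles of $P_n\Delta$ in $D$ are simple, and the moduli of their residues add up to at most $\eta\sup_O|P\Delta|<\eps_n/4$. Add a zero at each of these poles in turn. Each addition multiplies the remaining residues by factors close to $1$. By \eqref{add}, $P_n$ satisfies (A) and (C). This completes Step $n$.

By (B), $\nu_n$ converges in norm to a measure $\nu\ll\mu$ with $\|\nu\|\le\eps$. For $\varphi\in\bigcup\mathcal F_n$ the sequence $(\varphi\nu_n)$ converges in norm as well, necessarily to $\varphi\nu$. For large $n$, $\Delta_n$ vanishes to order at least $k$ at a given $\lambda\in D$. This means that $\int u_{\lambda,1}\,d\nu_n=-1$ and $\int u_{\lambda,j}\,d\nu_n=0$ for $2\le j\le k$, and (1) follows. By (B) and (C), $\|P_n\nu\|$ and $\|\psi_n\nu\|$ are at most $2\eps_n$. Together with (C) and the Borel--Cantelli lemma, this gives (2). \qed

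\subsection{Finitely many isolated points}\label{isol}
Suppose now that $E$ has isolated points $t_1,\dots,t_p$. Take $D$ dense in the non-empty perfect set $E\setminus\{t_1,\dots,t_p\}$. Proposition \ref{blocks} and Lemma \ref{small} apply unchanged to intervals and compact sets which avoid the $t_i$. Each $\delta_{t_i}$ is a block. So we can start the induction from $\Delta_0=\prod_i(\lambda-z)/(t_i-z)$, with any $\lambda\in D$. This gives Proposition \ref{constr} with $\|\nu-\nu_{\Delta_0}\|\le\eps$ in place of $\|\nu\|\le\eps$. In Subsection \ref{strategy}, the smallness of $\nu$ served only to bound $\|T-U\|$ and to invert $A'+i$. The latter operator is invertible as soon as $1+\Ca\nu(-i)\ne0$, which holds for small $\eps$ because $\Delta_0(-i)\ne0$. So (c) implies (b) in this case too.

\section{The necessary conditions}\label{sec4}

We return to the circle. In this section $U$ is any unitary operator, $\mu$ is any scalar spectral measure of $U$, and $E=\supp\mu$. The implication from (a) to (c) follows at once from Lemma \ref{nec1} and Proposition \ref{nec2}.

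\begin{lemma}\label{nec1}
If $U$ has a hypercyclic rank one perturbation $T$, then $U$ is cyclic and singular, and $\sigma(T)$ is the essential spectrum of $U$. Moreover there is a complex measure $\nu\ll\mu$ with support $E$ such that $1+\Ca\nu$ has no zero in $\C\setminus E$.
\end{lemma}

\begin{proof}
Write $Tx=Ux+\langle x,b\rangle a$. Let $\Pi$ be the orthogonal projection onto the complement of the smallest reducing subspace of $U$ containing $a$. Then $\Pi T=U\Pi$, so $\|\Pi T^nx\|$ does not depend on $n$. Hypercyclicity forces $\Pi=0$. We may thus assume that $\mathcal H=L^2(\mu_a)$, with $\mu_a$ equivalent to $\mu$, and that
\[
Uf=\zeta f,\qquad Tf=\zeta f+\int f\,d\nu,\qquad\nu=\bar b\,\mu_a .
\]
Put $\Delta=1+\Ca\nu$. A direct computation gives $\Ca((Tf)\nu)(z)=z\,\Ca(f\nu)(z)+\Delta(z)\int f\,d\nu$.

Let $m$ be the sum of the absolutely continuous part of $\mu_a$ and of the restriction of $\mu_a$ to $\T\setminus\supp\nu$. The radial limits of $\Ca(f\nu)$ from inside the disc exist $m$-a.e. By Kolmogorov's weak type inequality \cite{CMR}, they depend continuously on $f$ for convergence in $m$-measure. So
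\[
Xf=\Delta f-\Ca(f\nu)
\]
defines a continuous map from $\mathcal H$ into $L^0(m)$, with $XTf=\zeta Xf$ and $X1=1$. The function $|Xf|$ is the same for all points $f$ of an orbit of $T$, hence for all $f\in\mathcal H$. Taking $f=0$ and $f=1$ shows that $m=0$. Thus $\mu$ is singular and $\supp\nu=E$.

If $\lambda$ is not in the essential spectrum of $U$, then $T-\lambda$ is Fredholm of index $0$. It has dense range because $T$ is hypercyclic, so it is invertible. This identifies $\sigma(T)$. Finally, a zero $\lambda\notin E$ of $\Delta$ would give the eigenvector $1/(\zeta-\lambda)$, contradicting the invertibility of $T-\lambda$.
\end{proof}

We need a classical fact from potential theory. Denote by $\mathcal P\eta$ the Poisson integral of a measure $\eta$ in the unit disc $\mathbb D$.

\begin{theorem}\label{fnd}
Let $m$ be a finite positive measure on $\T$, let $\eta$ be a complex measure, and let $f$ be the density of the part of $\eta$ which is absolutely continuous with respect to $m$. For $m$-a.e.\ $\zeta_0$ and every $\eps>0$, the function $|z-\zeta_0|^{-2}$ is area integrable on the set $\{z\in\mathbb D\,;\ |\mathcal P\eta(z)/\mathcal Pm(z)-f(\zeta_0)|>\eps\}$.
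\end{theorem}

Indeed, this set is minimally thin at $\zeta_0$ by the Fatou--Na\"im--Doob theorem (\cite{Do}, \cite[Chapter 9]{AG}). By Beurling's theorem (\cite{Be}, \cite{Da}), $|z-\zeta_0|^{-2}$ is integrable on every Borel set which is minimally thin at $\zeta_0$.

\begin{proposition}\label{nec2}
Suppose that $\mu$ is singular, that $\nu\ll\mu$, and that $\Delta=1+\Ca\nu$ has no zero in $\C\setminus E$. Then $S_\mu<\infty$ almost everywhere with respect to $|\nu|$.
\end{proposition}

\begin{proof}
We compare $\Delta$ with $H_\mu$ by means of a resolvent identity, in the spirit of the proof by Jak\v si\'c and Last \cite{JL} of Poltoratski's theorem on quotients of Cauchy transforms. Let $m$ be the probability measure proportional to $\mu+|\nu|$. Define bounded functions $f_0,f_1,f_2$ by $f_0=1$, $\mu=f_1m$ and $\nu=2\zeta f_2m$. For $z\notin E\cup Z_m$ put
\[
g_j(z)=\frac1{H_m(z)}\int\frac{2\zeta f_j(\zeta)}{\zeta-z}\,dm(\zeta).
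\]
Then $g_0=1+1/H_m$, and
\begin{equation}\label{quot}
\frac{\Delta}{H_m}=g_2+(g_0-1),\qquad\frac{H_\mu}{H_m}=g_1-\|\mu\|(g_0-1).
\end{equation}

The operator $Vf=\zeta f-2\int\zeta f\,dm$ is unitary on $L^2(m)$, and its spectrum is contained in $E\cup Z_m$. One checks that $(V-z)^{-1}f_j=(f_j-g_j(z))/(\zeta-z)$. If $\tau_j$ is the spectral measure of $f_j$ for $V$, this gives
\begin{equation}\label{res}
\int\frac{|f_j(\zeta)-g_j(z)|^2}{|\zeta-z|^2}\,dm(\zeta)=\int\frac{d\tau_j(\zeta)}{|\zeta-z|^2}.
\end{equation}
The vector $1$ is cyclic for $V$, and $H_{\tau_0}=1/H_m$. Hence $\tau_j\ll\tau_0$ and $\tau_0\perp m$.

For $\zeta_0\in E$ put
\[
\eta=\sum_{j=0}^2\big(|f_j-f_j(\zeta_0)|^2m+\tau_j\big),\qquad q(z)=\frac{\int|\zeta-z|^{-2}d\eta(\zeta)}{\int|\zeta-z|^{-2}dm(\zeta)} .
\]
By \eqref{res}, $|g_j(z)-f_j(\zeta_0)|^2\le2q(z)$. In the disc, $q=\mathcal P\eta/\mathcal Pm$. Expand the squares, and apply Theorem \ref{fnd} to the measures $|f_j|^2m$, $f_jm$ and $\tau_j$. We find that for $m$-a.e.\ $\zeta_0$,
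\begin{equation}\label{thin}
\iint_{\mathbb D\cap\{q>\eps\}}\frac{dx\,dy}{|z-\zeta_0|^2}<\infty\qquad\text{for every }\eps>0 .
\end{equation}
For $|\nu|$-a.e.\ $\zeta_0$ we have, in addition, $f_1(\zeta_0)f_2(\zeta_0)\ne0$. Fix such a point, and put $w=f_2(\zeta_0)/f_1(\zeta_0)$. By \eqref{quot}, there is $\eps>0$ such that $q(z)\le\eps$ implies $|\Delta(z)-wH_\mu(z)|<|wH_\mu(z)|$.

Let $\lambda\in Z_\mu$ and $d=\dist(\lambda,E)$. The open disc of centre $\lambda$ and radius $d$ contains at most one point of $Z_m$. So for one of the radii $r=d/8$, $r=d/4$, the annulus
\[
\Gamma_\lambda=\{z\,;\ ||z-\lambda|-r|<d/32\}
\]
is at distance at least $d/32$ from $E\cup Z_m$. Since $H_\mu(\lambda)=0$ and $\Delta$ has no zero in the disc, Rouch\'e's theorem shows that $q>\eps$ somewhere on the circle $|z-\lambda|=r$. For $z,z'\in\Gamma_\lambda$ and $\zeta\in E\cup Z_m$ we have $|\zeta-z'|\le33|\zeta-z|$. Hence $q>33^{-4}\eps$ on all of $\Gamma_\lambda$.

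Distinct points of $Z_\mu$ are separated by points of $E$, so the annuli are disjoint. The integral of $|z-\zeta_0|^{-2}$ over $\Gamma_\lambda\cap\mathbb D$ is at least an absolute constant times $d^2/|\zeta_0-\lambda|^2$. By \eqref{thin}, $S_\mu(\zeta_0)<\infty$.
\end{proof}

Since (b) implies (a), the proof of Theorem \ref{main} is complete.

\section{Proofs of the corollaries}\label{sec5}

\begin{proof}[Proof of Corollary \ref{cor1}]
(i) The sum $\sum_{\lambda\in Z_\mu}\dist(\lambda,E)^2$ is finite, so $S_\mu$ is finite on the interior of $E$. Every open arc meeting $E$ meets this interior in a set of positive $\mu$-measure.

(ii) Let $\zeta$ be an atom of $\mu$, and let $\zeta'$ be another point of $E$. Proposition \ref{nec2}, applied to $\Delta(z)=(\zeta'-z)/(\zeta-z)$, shows that $S_\mu(\zeta)<\infty$. Every open arc meeting $E$ contains an atom.

(iii) Let $\kappa$ be the Cantor measure on $[0,1]$, and $\mu$ its image on $\T$. Then
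\[
iH_\mu(e^{it})=\int\cot\frac{s-t}2\,d\kappa(s).
\]
Let $t$ lie in a gap of length $3^{-n}$, at distance $3^{-n-p}$ from its right end, with $p\ge1$. The mass to the right of $t$ contributes at least $c(3/2)^{n+p}$ to the integral. The mass to the left contributes at most $C\sum_{k\le n}(3/2)^k\le3C(3/2)^n$ in absolute value. Here $c$ and $C$ are positive absolute constants. For a large fixed $p$ the integral is thus positive, and by symmetry it is negative at the corresponding point near the left end. So the gap contains a zero at distance at least $3^{-n-p}$ from its ends. For each $n$, every point of the Cantor set is within $3^{1-n}$ of such a zero. Hence $S_\mu=\infty$ on $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By Lemma \ref{nec1}, the spectrum is a non-empty compact subset of $\T$. Conversely, let $\Sigma$ be such a set. If $\Sigma=\T$, apply Corollary \ref{cor1}(ii). Otherwise take $\omega\notin\Sigma$. Let $D$ be an at most countable dense subset of $h^{-1}(\Sigma)$, and let $(\lambda_n)$ list each point of $D$ infinitely often. Put
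\[
\Delta_n(z)=\prod_{j\le n}\frac{\lambda_j-z}{s_j-z},\qquad P_n=1/\Delta_n,\qquad\mu=\sum_n2^{-n}\delta_{s_n},
\]
where the $s_n\in\R\setminus D$ are distinct and $0<|s_n-\lambda_n|<1/n$. We have $P_n\in\Ra_{\Delta_n}$, and $P_n$ vanishes at $s_1,\dots,s_n$. Formula \eqref{add} applies with $\rho=\delta_{s_n}$. If each $s_n$ is chosen close enough to $\lambda_n$, the end of Subsection \ref{induction} therefore gives the conclusion of Proposition \ref{constr} without the functions $\psi_n$. These functions were not needed for mixing. So the diagonal operator with entries $h(s_n)$ has a mixing rank one perturbation. Its essential spectrum is $\Sigma$, and we conclude by Lemma \ref{nec1}.
\end{proof}

We end with the example announced in the Introduction. Let $U$ be the diagonal operator with entries $h(\sqrt n)$, $n\ge1$. It satisfies (c), because $S_\mu$ is finite at the atoms of $\mu$. Suppose that it has a hypercyclic rank one perturbation, and let $\nu$ be given by Lemma \ref{nec1}. The function $1/(1+\Ca\nu\circ h)$ is entire, vanishes at every $\sqrt n$, and is of bounded type in the upper and lower half-planes. By Krein's theorem \cite[Lecture 16]{L} it is of exponential type, so it has $O(r)$ zeros of modulus at most $r$. This is a contradiction. The hypothesis on isolated points in Theorem \ref{main} therefore cannot be dropped.

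\end{document}
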